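# A short proof, and a correction, of the Hambleton–Su classification of 5-manifolds with fundamental group of order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the diffeomorphism classification of closed orientable 5-manifolds with fundamental group $\mathbb Z/2$, trivial action on $\pi_2$, and torsion-free $H_2$. One quadratic identity and one induction replace the separate bordism calculations of Hambleton and Su. The identity also shows that their theorem is false as printed: one case needs an additional Brown invariant. We prove the corrected theorem for the whole class of manifolds, and we verify a counterexample to the printed statement by an independent argument.

## 1. Results

All manifolds are smooth and compact. Call a closed connected orientable 5-manifold $M$ *admissible* if $\pi_1(M)=\mathbb Z/2$ acts trivially on $\pi_2(M)$ and $H_2(M;\mathbb Z)\cong\mathbb Z^r$ for some $r$. Let $L$ be its nontrivial real line bundle, and put
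$$t=w_1(L),\qquad e=c_1(L\otimes\mathbb C),\qquad w=w_2(M).$$

A *structure* on $M$ consists of an orientation, a complex line bundle $\xi$ as in the table, and a spin structure on $TM\oplus\xi$. Write $c=c_1(\xi)$.

| type | condition | $\xi$ | $\dagger$ |
|---|---|---|---|
| I | $w\ne0,t^2$ | any bundle with $c\equiv w \pmod 2$ and $c$ primitive modulo torsion | $c$ |
| II | $w=0$ | trivial | $-$ |
| III | $w=t^2$ | $L\otimes\mathbb C$ | $+$ |

Primitivity in type I is the convention used in the proof in [HS, §4.2]; compare [HKT].

A *characteristic submanifold* $P$ is the zero set of a transverse section of $L$. A structure on $M$ restricts to a spin structure on $TP\oplus\det TP\oplus\xi$, which is a $\mathrm{Pin}^\dagger$ structure on $P$. The class $[P]\in\Omega_4^{\mathrm{Pin}^\dagger}$ does not depend on the section.

### The known result

The main theorem of Hambleton and Su [HS, Theorem 3.1] is the following statement.

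> **(HS)** Two admissible manifolds are diffeomorphic if and only if they have the same type, the same $r$, and $[P]=\pm[P']$.

Theirs is the only proof I know. It uses Kreck's modified surgery [K] and Wall's computation of $L_6(\mathbb Z/2)$. It computes three families of twisted spin bordism groups, one of them with an Adams spectral sequence, and ends with seven cases of linear algebra. Su [Su] also treats the quotients of $S^2\times S^3$. Goodman [G] computes $[P]$ for circle bundles of type III.

### What is new

**Statement (HS) is false in type III, so it cannot be proved verbatim.** In that type a structure determines a quadratic function $\phi:H^2(M;\mathbb F_2)\to\mathbb Z/4$, defined in §2. Its Brown invariant $\beta\in\mathbb Z/8$ must be added to the list.

**Theorem 1.** *Two admissible manifolds are diffeomorphic if and only if they have the same type and the same $r$, and admit structures for which $[P]=[P']$ and, in type III, $\beta=\beta'$.*

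Passing to the opposite structure, that is, to the bordism inverse, negates $[P]$ and $\beta$. The full dependence on the structure is as follows.

**Theorem 2.**

1. *In type II, $[P]=0$.*
2. *In type III, the pair $([P],\beta)$ is independent of the structure up to one common sign.*
3. *In type I with $r=1$, the class $[P]$ is independent of the structure up to sign.*
4. *In type I with $r\ge2$, the class $[P]$ takes four values as the structure varies. These manifolds are classified by $r$ and $\langle t^5,[M]\rangle$.*

**Theorem 3.** *There are two admissible manifolds of type III, both with $r=3$ and $[P]=\pm4\in\mathbb Z/16$, that are not homotopy equivalent.*

Thus we prove (HS) in types I and II, where for type I with $r\geq 2$ the equality must mean "for some choice of structures". In type III we prove its "only if" half, disprove its "if" half, and supply the missing invariant.

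The proof of Theorem 1 occupies §§2–5. Its bordism step is the same for all three types. It needs no Adams spectral sequence, no computation of differentials, no surgery obstruction group, and no model manifolds.

The plan of improving a bordism to an $h$-cobordism is Kreck's, as in [HS]. The device of changing the signs of basis classes is from [HS]. Passing to zero sets of sections is the Smith homomorphism of Conner and Floyd [CF].

### Quoted results

Besides textbook topology and linear algebra, Theorem 1 uses the following.

**(A)** The groups $\Omega_n^{\mathrm{Spin}^c}$ for $n=0,\dots,5$ are $\mathbb Z,0,\mathbb Z,0,\mathbb Z^2,0$. The generator in degree 2 is $\mathbb{CP}^1$. Also $\Omega_5^{\mathrm{Spin}}=0$. See [St].

**(B)** If two complex line bundles have Euler classes $u,v$ in complex cobordism, their tensor product has Euler class $u+v-[\mathbb{CP}^1]uv$ plus terms of degree at least three in $u,v$ [A, Part II].

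**(C)** For a closed oriented 5-manifold $N$, the dimension of $\operatorname{Tors}H_2(N)\otimes\mathbb F_2$ is congruent to $w_2w_3[N]$ modulo 2 [LMP].

**(D)** Finitely generated projective $\mathbb Z[\mathbb Z/2]$-modules are free [R]. A 6-dimensional $h$-cobordism with fundamental group $\mathbb Z/2$ is a product, because $\mathrm{Wh}(\mathbb Z/2)=0$ [M].

**(E)** An immersed 3-sphere in an oriented 6-manifold has a self-intersection number $\mu\in\mathbb Z[\pi_1]/\{z+\bar z\}$. It satisfies $\mu(a+b)=\mu(a)+\mu(b)+a\cdot b$. If $\mu(a)=0$, then $a$ is homotopic to an embedding [W, Theorem 5.2].

Only Theorems 2 and 3 use the next facts.

**(F)** We have $\Omega_4^{\mathrm{Pin}^-}=0$ and $\Omega_4^{\mathrm{Pin}^+}\cong\mathbb Z/16$. The latter is generated by $\mathbb{RP}^4$, and the K3 surface represents $8$. Twisting a Pin structure by $w_1$ negates its bordism class. See [KT]. Finally, $\Omega_4^{\mathrm{Pin}^c}\cong\mathbb Z/8\oplus\mathbb Z/2$ [BG].

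## 2. A bilinear form and its quadratic refinement

Put $H=H^2(M;\mathbb Z)$, $V=H^2(M;\mathbb F_2)$, and
$$\lambda(x,y)=\langle txy,[M]\rangle\in\mathbb F_2 .$$
We use the same letter for an integral class and its reduction. Thus $e=t^2$ and $c=w$ in $V$.

**Lemma 4.** *If $M$ is admissible, then $\pi_2(M)\to H_2(M)$ is an isomorphism, $H\cong(\mathbb Z/2)e\oplus\mathbb Z^r$, and $V=H/2H$. The form $\lambda$ is nondegenerate on $V$, and $\lambda(x,x)=\lambda(w,x)$.*

*Proof.* Since the action on $\pi_2$ is trivial, there is an exact sequence
$$\mathbb Z/2=H_3(\mathbb{RP}^\infty)\to\pi_2(M)\to H_2(M)\to0 .$$
So $\pi_2(M)=H_2(\widetilde M)$ is $\mathbb Z^r$ or $\mathbb Z^r\oplus\mathbb Z/2$. A double cover has zero Stiefel–Whitney numbers, so (C) excludes the second case. This gives the Hurewicz isomorphism.

It follows that $V\to H^2(\widetilde M;\mathbb F_2)$ is onto. By the Gysin sequence, multiplication by $t$ is injective on $V$. By Poincaré duality, $\lambda$ is nondegenerate.

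The description of $H$ follows from universal coefficients, since $e$ is the integral Bockstein of $t$. As $H^3(M;\mathbb Z)\cong H_2(M)$ is torsion-free, $V=H/2H$. Hence $Sq^1$ vanishes on $V$, and Wu's formula gives $wtx=Sq^2(tx)=tx^2$. ∎

In particular structures exist. In type I, an integral lift of $w$ is, modulo torsion, an odd multiple of a primitive class, and we may divide by that odd number.

For a connected space $Y$, the coefficient groups in (A) give the Atiyah–Hirzebruch exact sequence
$$H_4(Y)\to H_1(Y)\xrightarrow{\ \times\mathbb{CP}^1\ }\Omega_3^{\mathrm{Spin}^c}(Y)\to H_3(Y)\to0. \tag{1}$$
Since $H_4(\mathbb{RP}^\infty)=0$, the group $G=\Omega_3^{\mathrm{Spin}^c}(\mathbb{RP}^\infty)$ has order four. The kernel of the characteristic number $t^3:G\to\mathbb F_2$ is generated by $\theta=[\mathbb{RP}^1\times\mathbb{CP}^1]\neq0$.

A spin structure on $TM\oplus\xi$ is the same as a spin$^c$ structure on $M$ whose determinant line is identified with $\xi$. Now let $M$ be any closed spin$^c$ 5-manifold with a real line bundle $L$. For $x\in H$, let $L_x$ be the complex line bundle with Chern class $x$, and let $N_x$ be the zero set of a transverse section. The splitting $TM|_{N_x}=TN_x\oplus L_x$ makes $N_x$ a spin$^c$ manifold, and $L$ gives it a map to $\mathbb{RP}^\infty$. Define
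$$\phi(x)=[N_x]\in G .$$

**Lemma 5.** *We have $G\cong\mathbb Z/4$, and*
$$\phi(x+y)=\phi(x)+\phi(y)+2\lambda(x,y),\qquad \phi(x)\equiv\lambda(e,x)\pmod 2. \tag{2}$$
*If $M$ is admissible, then*
$$\phi(x+2y)=\phi(x)+2\lambda(e+w,y). \tag{3}$$

*Proof.* In spin$^c$ bordism, taking a zero set is cap product with the cobordism Euler class. Cap the formula in (B) with $[M]$ and push forward to $\mathbb{RP}^\infty$. Terms of degree at least three vanish because $\dim M<6$. The class $uv\cap[M]$ is the 1-manifold $N_x\cap N_y$, which represents $\lambda(x,y)$ in $\Omega_1^{\mathrm{Spin}^c}(\mathbb{RP}^\infty)=\mathbb Z/2$. Therefore
$$\phi(x+y)=\phi(x)+\phi(y)+\lambda(x,y)\theta .$$

Apply this to $M=\mathbb{RP}^5$ and $x=y=e$. Since $2e=0$ and $\lambda(e,e)=1$, we get $2\phi(e)=\theta$. So $G\cong\mathbb Z/4$ and $\theta=2$.

The congruence in (2) says that $\langle t^3,[N_x]\rangle=\lambda(e,x)$. Finally, by (2) and Lemma 4,
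$$\phi(x+2y)-\phi(x)=\phi(2y)=2\phi(y)+2\lambda(y,y)=2\lambda(e+w,y). \qquad ∎$$

We fix an identification $G=\mathbb Z/4$ once and for all.

In type III we have $e+w=0$ in $V$, so by (3) the function $\phi$ descends to $V$. The form $\lambda$ is not alternating, so it has an orthonormal basis. By (2), $\phi=\pm1$ on each basis vector. If the two signs occur $n_+$ and $n_-$ times, put
$$\beta=n_+-n_-\in\mathbb Z/8 .$$
This is Brown's invariant [B]. It is independent of the basis because
$$\sum_{v\in V}i^{\phi(v)}=(1+i)^{n_+}(1-i)^{n_-}=2^{(r+1)/2}\exp(\pi i\beta/4).$$

## 3. Bordism

Fix a type. Let $Y_0=\mathbb{RP}^\infty$ in types II and III, with $\xi$ as in the table. In type I let $Y_0=\mathbb{RP}^\infty\times\mathbb{CP}^\infty$, with $\xi$ the universal complex line bundle. Put
$$Y_m=Y_0\times(\mathbb{CP}^\infty)^m,$$
and let $x_1,\dots,x_m$ be the Chern classes of the new factors.

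A *$Y_m$-manifold* is an oriented manifold $M$ with a map to $Y_m$ and a spin structure on $TM\oplus\xi$. No condition is placed on its homotopy groups.

**Proposition 6.** *The bordism class of a closed 5-dimensional $Y_m$-manifold is determined by $[P]$, the values $\phi(x_j)$, and the numbers $\lambda(x_j,y)$ for $y\in H^2(Y_m;\mathbb Z)$.*

*Proof.* These are additive bordism invariants. We assume that they vanish on $M$ and show, by induction on $m$, that $M$ bounds.

We use one construction twice. Suppose the zero set $N$ of a transverse section of a line bundle $E\to M$ bounds a manifold $Z$ over which $E|_N$ extends. Attach the disc bundle of this extension to $M\times[0,1]$ along a tubular neighbourhood of $N\times1$. The bundle $E$ extends over the resulting bordism by pullback. The section extends as the tautological section, and it has no zeros on the new end. So $E$ is trivial on that end.

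Let $m=0$. Then $P$ bounds a $\mathrm{Pin}^\dagger$ manifold $Z$. Extend $L|_P=\det TP$ as $\det TZ$. The $\mathrm{Pin}^\dagger$ structure on $Z$ is precisely an extension of $\xi$, of the prescribed form, with a spin structure on $TZ\oplus L\oplus\xi$. So the construction gives a $Y_0$-bordism to a manifold with $L$ trivial. That manifold bounds, because $\Omega_5^{\mathrm{Spin}}=\Omega_5^{\mathrm{Spin}^c}=0$.

Let $m>0$, and regard $N=N_{x_m}$ as a spin$^c$ manifold over $Y=Y_{m-1}$. By the Künneth formula, $H_3(Y;\mathbb Z)$ is an $\mathbb F_2$-vector space detected by the classes $ty$ with $y\in H^2(Y;\mathbb Z)$. We have $\langle ty,[N]\rangle=\lambda(x_m,y)=0$. So by (1), $[N]$ is $0$ or the image of $\theta$. Projecting to $\mathbb{RP}^\infty$ and using $\phi(x_m)=0$, we find $[N]=0$.

Thus $N$ bounds a spin$^c$ manifold $Z$ over $Y$. Let $D$ be its determinant line. On $N$ we have $D\otimes L_{x_m}=\xi$, so we may extend $L_{x_m}$ over $Z$ as $\xi\otimes D^{-1}$. Its disc bundle is then spin$^c$ with determinant $\xi$. The construction gives a $Y_m$-bordism to a manifold with $L_{x_m}$ trivial, that is, to a $Y_{m-1}$-manifold. Its invariants vanish, so it bounds by induction. ∎

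## 4. From bordism to diffeomorphism

**Proposition 7.** *Let $M_0,M_1$ be bordant closed connected 5-dimensional $Y_m$-manifolds. If both maps $M_j\to Y_m$ are isomorphisms on $\pi_1$ and $\pi_2$, then $M_0$ and $M_1$ are diffeomorphic.*

*Proof.* Let $W$ be a connected bordism. By interior surgery, kill the kernel of $\pi_1(W)\to\pi_1(Y_m)$ and then the kernel of $\pi_2(W)\to\pi_2(Y_m)$. This is ordinary surgery below the middle dimension. The kernels are finitely generated, and $\xi$ is trivialized on the spheres involved, so their normal bundles have framings compatible with the spin structure. Both inclusions $M_j\to W$ are now isomorphisms on $\pi_1$ and $\pi_2$. From here on we keep only this property and the orientation of $W$.

Use coefficients in $\Lambda=\mathbb Z[\tau]/(\tau^2-1)$, and put $F_j=H_3(W,M_j)$. Both pairs $(W,M_j)$ are 2-connected. By duality, their homology and cohomology with arbitrary coefficients vanish outside degree 3. Hence the $F_j$ are finitely generated projective, so free by (D), and the intersection pairing $F_0\times F_1\to\Lambda$ is perfect. Moreover,
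$$\pi_3(W)\to\pi_3(W,M_j)=F_j$$
is onto, because $\pi_2(M_j)\to\pi_2(W)$ is injective.

If $F_0=0$, then $W$ is an $h$-cobordism and (D) finishes the proof. Otherwise there are immersed 3-spheres $a,b$ with $a\cdot b=1$. The involution on $\Lambda$ is trivial, so the intersection form is alternating and $\mu$ takes values in $\Lambda/2\Lambda$. Each of $a$, $b$, $a+b$ has intersection number $1$ with some sphere. Since
$$\mu(a+b)=\mu(a)+\mu(b)+1,$$
the coefficient of $\tau$ in $\mu$ vanishes for at least one of the three. We make its coefficient of $1$ vanish too, by adding a local double point if necessary. By (E), we obtain an embedded 3-sphere $S$ that has intersection number $1$ with some class. Its normal bundle is trivial, since $\pi_2SO(3)=0$.

Let $W^\circ$ be the complement of an open tubular neighbourhood of $S$. It has the same fundamental group as $W$. The map $H_3(W)\to H_3(W,W^\circ)\cong\Lambda$ is intersection with $S$, so it is onto. Therefore $\pi_2(W^\circ)\to\pi_2(W)$ is an isomorphism.

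Surgery on $S$ produces $W'=W^\circ\cup(D^4\times S^2)$, which is $W^\circ$ with a 4-cell and a 6-cell attached. So the inclusions $M_j\to W'$ are again isomorphisms on $\pi_1$ and $\pi_2$. We have $\operatorname{rank}F_0=-\chi(W)$ and $\chi(W')=\chi(W)+2$, so the rank has dropped by two. Induction completes the proof. ∎

## 5. Proof of Theorem 1

For necessity, transport a structure by a diffeomorphism. For sufficiency, give $M$ and $M'$ structures with equal invariants, and put $n=r+1=\dim V$.

**Step 1. There is an isometry $(V,\lambda)\to(V',\lambda')$ that takes $e$ to $e'$ and, in type III, preserves $\phi$.**

In type II the forms are alternating. Extend $e$ and $e'$ to symplectic bases and match the bases.

In the other types choose an orthonormal basis $v_1,\dots,v_n$. Then $w=\sum v_j$. Consider the following move: replace four basis vectors by the four sums of three of them. The new basis is again orthonormal.

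In type I, reorder the basis so that $e=v_1+\dots+v_k$, where $0<k<n$. If $k\ge3$, the move on $v_1,v_2,v_3,v_n$ lowers $k$ by two. So we may assume $k\in\{1,2\}$. Then $k$ is determined by its parity, which is $\lambda(e,e)=w_1^4[P]$.

In type III, $e=w$. The move turns four vectors with $\phi=-1$ into four with $\phi=1$. So we may assume $n_-\le3$. Then $n_-$ is determined by $\beta\equiv n-2n_-\pmod 8$.

In both cases, matching the resulting bases gives the isometry. By Lemma 4, any isometry takes $w$ to $w'$.

**Step 2. Choose maps to $Y_m$.**

Choose $u_1,\dots,u_m\in V$ projecting to a basis of $V/\langle e,w\rangle$. In types I and II, choose them with
$$\lambda(e+w,u_j)=1.$$
This is possible because $e+w\neq0$ and the complement of a hyperplane spans $V$. Let $u_j'\in V'$ be their images under the isometry.

The group $H/\langle e,c\rangle$ is free, with reduction $V/\langle e,w\rangle$. Since $GL_m(\mathbb Z)\to GL_m(\mathbb F_2)$ is onto, the $u_j$ lift to classes $x_j\in H$ that project to a basis of $H/\langle e,c\rangle$. Choose lifts $x_j'$ of the $u_j'$ in the same way.

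In type III we already have $\phi(x_j)=\phi(x_j')$. In types I and II these values agree modulo 2, by (2). Formula (3) with $y=-x$ gives
$$\phi(-x_j')=\phi(x_j')+2 .$$
So, after changing the signs of some $x_j'$, the values agree in $\mathbb Z/4$.

The bundles $L$, $\xi$, $L_{x_j}$ and their primed versions make $M$ and $M'$ into $Y_m$-manifolds. By Proposition 6 they are bordant. By Lemma 4, both maps to $Y_m$ are isomorphisms on $\pi_1$ and $\pi_2$. By Proposition 7, $M$ and $M'$ are diffeomorphic. ∎

## 6. Proof of Theorem 2

Part 1 is contained in (F). For fixed $\xi$ there are four structures. They are related by taking opposites and by twisting the spin structure by $t$. Both operations negate $[P]$, the second by (F). Taking opposites also negates $\phi$.

**Part 2.** Twisting by $t$ tensors the spin$^c$ structure of each $N_x$ with $L\otimes\mathbb C$. This operation is an automorphism of $G$, so it multiplies $\phi$ by a sign independent of $M$. On $\mathbb{RP}^5$, the twisted and the opposite structure have the same $[P]$. By Proposition 6 with $m=0$ they are bordant, so they have the same $\phi(e)$. This value is odd, so the sign is $-1$. Thus both operations negate $([P],\beta)$.

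For type I, note that $(w_1^4,w_2^2):\Omega_4^{\mathrm{Pin}^c}\to\mathbb F_2^2$ sends $\mathbb{RP}^4$ and $\mathbb{CP}^2$ to a basis. By (F), these two manifolds generate the group, and each fibre of this map has four elements.

**Part 3.** When $r=1$, the class $c$ is unique up to sign. It therefore suffices to show that conjugation of $\mathrm{Pin}^c$ structures acts on $\Omega_4^{\mathrm{Pin}^c}$ by a sign. It sends $[\mathbb{RP}^4]$ to $\pm[\mathbb{RP}^4]$, because the only two structures on $\mathbb{RP}^4$ differ by the twist by $w_1$. It fixes $[\mathbb{CP}^2]$, by complex conjugation. Finally $[\mathbb{CP}^2]=-[\mathbb{CP}^2]$, because $w_1(\mathbb{CP}^2)=0$.

**Part 4.** We have $w_1(P)=t$ and $w_2(P)=w+t^2$. An orthonormal basis shows that $\lambda(w,w)\equiv r+1$. So $[P]$ lies in a four-element fibre determined by $r$ and $\langle t^5,[M]\rangle$. By Theorem 1, it suffices to show that all four elements occur.

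For an odd-dimensional closed spin$^c$ manifold over $\mathbb{RP}^\infty$, let $I\in K_1(\mathbb{RP}^\infty)$ be the image of its K-homology fundamental class. By Proposition 6, $[P]$ determines $I(M)$. So it suffices to obtain four values of $I(M)$.

The K-theory Euler class of $L_x$ is $1-L_x^{-1}$. Hence tensoring the spin$^c$ structure with $L_x^{-1}$ has the effect
$$c\mapsto c-2x,\qquad I(M)\mapsto I(M)-I(\phi(x)).$$
The map $I$ is injective on $G$. Indeed $I(\theta)=I(\mathbb{RP}^1)$, which is nonzero because the Atiyah–Hirzebruch spectral sequence for $\widetilde K_*(\mathbb{RP}^\infty)$ is concentrated in odd total degree. Also $\phi$ is onto $\mathbb Z/4$, by (2) and (3), since $e$ and $e+w$ are nonzero in $V$.

It remains to make $c-2x$ primitive without changing $\phi(x)$. Modulo torsion, write $c-2x=kz_1$, with $k$ odd and $z_1,\dots,z_r$ a basis. Replace $x$ by $x+4z_2$. By (3) this does not change $\phi(x)$, and $kz_1-8z_2$ is primitive. ∎

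## 7. The counterexample

### Proof of Theorem 3

This proof is independent of §§2–6.

Let $X$ be a closed spin$^c$ 4-manifold with determinant line $L_d$. Let
$$\pi:M(X,d)=S(L_d)/\pm1\longrightarrow X$$
be the circle bundle with Euler class $2d$. Its points are real lines in the fibres of $L_d$. So it carries a real line bundle $L$ with $L\otimes\mathbb C=\pi^*L_d$. The spin structure on $TX\oplus L_d$ pulls back to one on $TM\oplus(L\otimes\mathbb C)$.

Suppose $X$ is simply connected and $d$ is primitive. Then the homotopy and Gysin sequences show that $M(X,d)$ is admissible of type III, with
$$H_2(M)=\ker\bigl(d:H_2(X)\to\mathbb Z\bigr),\qquad H^2(M)=H^2(X)/\langle 2d\rangle .$$
Our examples are $M_j=M(X_j,d_j)$, where, in the standard bases,
$$X_1=\#4\,\mathbb{CP}^2,\quad d_1=(1,1,1,1),$$
$$X_2=\#2\,\mathbb{CP}^2\,\#\,2\,\overline{\mathbb{CP}}{}^2,\quad d_2=(3,1,1,1).$$
Both have $r=3$.

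*The Pin classes agree up to sign.* The construction applies to bordisms too. So, as in Goodman [G], taking $[P]$ defines a homomorphism $q:\Omega_4^{\mathrm{Spin}^c}\to\mathbb Z/16$. Its domain is $\mathbb Z^2$ and is detected by the pair $(\text{signature},d^2)$.

For $(\mathbb{CP}^2,1)$ we get $M=\mathbb{RP}^5$ and $P=\mathbb{RP}^4$. We take this class as the generator, so $q(1,1)=1$. For $(K3,0)$ we get $M=K3\times\mathbb{RP}^1$ and $P=K3$, so $q(-16,0)=8$. Since $2(0,8)=(-16,0)+16(1,1)$, we have $2q(0,8)=8$. Hence
$$[P_1]=q(4,4)=4,\qquad [P_2]=q(0,8)=\pm4 .$$
These values agree with [G, Lemma 1.7].

*Some map $M_2\to S^2$ is onto on $H_2$.* The class $x=(0,1,1,0)\in H^2(X_2)$ has $x^2=0$. This square is the only obstruction to compressing $x:X_2\to\mathbb{CP}^\infty$ into $S^2$, so $x$ comes from a map $X_2\to S^2$. Let $z\in H_2(X_2)$ have coordinates $(0,0,1,-1)$ in the dual basis. Then $d_2(z)=0$ and $x(z)=1$. So the composite $M_2\to X_2\to S^2$ is onto on $H_2$.

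*No map $M_1\to S^2$ is onto on $H_2$.* Given any map $M_1\to S^2$, write the pullback of the generator as $\pi^*x$. The $SU(2)$-bundle $E=L_x\oplus L_x^{-1}$ on $X_1$ becomes trivial on $M_1$, because there it is induced from $S^2$. Therefore $E$ extends over the mapping cone of $\pi$, which is the Thom space of $L_{2d_1}$.

The extension has $c_2=Uy$, where $U$ is the Thom class and $y\in H^2(X_1)$. Since $H^6(BSU(2);\mathbb F_2)=0$ and $w_2(L_{2d_1})=0$, we have, modulo 2,
$$0=Sq^2(Uy)=Uy^2 .$$
Thus $y^2$ is even. Since $d_1$ is characteristic, $d_1y$ is even too. Restricting $c_2$ to $X_1$ gives
$$-x^2=2d_1y\equiv0\pmod4 .$$
A sum of four squares is divisible by 4 only if all four have the same parity. So $x\equiv0$ or $x\equiv d_1$ modulo 2. In either case $x$ is even on $H_2(M_1)=\ker d_1$.

Hence $M_1$ and $M_2$ are not homotopy equivalent. ∎

### Where the original argument fails

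Lemma 4.5 of [HS] asserts that, in type III, the substitution $x\mapsto-x$ acts by $-1$ on a $\mathbb Z/4$ summand of the bordism group. By (3) and Proposition 6, it acts trivially. The argument there uses the fibrewise antipodal map of
$$S(2L\oplus\mathbb R)=\mathbb P\bigl((L\otimes\mathbb C)\oplus\mathbb C\bigr)\to\mathbb{RP}^3 .$$
That map exchanges the tautological line with its orthogonal complement. So it sends the Chern class $x$ of that line to $e-x$, and not to $-x$.

### The values that occur in type III

Choose the generator of $G$ so that $\mathbb{RP}^5=M(\mathbb{CP}^2,1)$ has $\phi(e)=1$. By Proposition 6, a type III manifold is bordant over $Y_0$ to $[P]$ copies of $\mathbb{RP}^5$. Since $e$ is the sum of the vectors of an orthonormal basis, we get
$$[P]\equiv\phi(e)\equiv\beta\pmod 4,\qquad \beta=n_+-n_-,\qquad n_++n_-=r+1. \tag{4}$$
So $\beta$ adds at most one bit to the invariants of (HS). For $r=0$ it adds nothing, and (HS) holds.

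For $r\ge1$, every pair allowed by (4) occurs. To see this, we first compute $\phi$ on $M(X,d)$. The manifold $N_{\pi^*x}$ is the circle bundle over a surface dual to $x$. In $\Omega_2^{\mathrm{Spin}^c}(\mathbb{CP}^\infty)=\mathbb Z^2$, this surface has degree $dx$ and Todd genus $(dx-x^2)/2$. The two basis elements yield a generator $g=[\mathbb{RP}^3]$ of $G$ and the class $\theta=2g$. Since $dx\equiv x^2\pmod 2$,
$$\phi(\pi^*x)=(2dx-x^2)g=x^2g .$$
Our normalization gives $g=1$.

Now take $X=\#n_+\mathbb{CP}^2\,\#\,n_-\overline{\mathbb{CP}}{}^2$ and $d=(k,1,\dots,1)$, with $k=1,3,5,7$. Then $\beta=n_+-n_-$, and
$$[P]=n_+-n_-\pm4\cdot\frac{k^2-1}{8}$$
runs through all four lifts of $\beta \bmod 4$ to $\mathbb Z/16$.

Counting the pairs in (4) up to a common sign gives the number of diffeomorphism classes of type III.

| | $r=1$ | $r\ge2$ even | $r\ge3$ odd |
|---|---|---|---|
| listed in [HS] | 5 | 4 | 5 |
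| correct number | 7 | 8 | 10 |

The manifolds $M_1$ and $M_2$ of Theorem 3 have $\beta=4$ and $\beta=0$ respectively.
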